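\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bu}{^\bullet}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Ruler circuits: Non-deterministic decomposition of\\ single-qubit unitaries at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present non-deterministic Clifford$+T$ circuits that approximate a random $Z$-axis rotation to within diamond distance $\epsilon$ with an expected $T$ count of $0.256\log_2(1/\epsilon)+O(\sqrt{\log(1/\epsilon)})$. The leading coefficient is $0.384$ for a Haar-random single-qubit unitary and $0.512$ in the worst case. The best previous coefficients for random targets, without a supplied catalyst, are $0.5$ and $0.75$. Our circuits are found in polynomial time, and the analysis uses no conjectures. We then prove that the optimal coefficients over all adaptive circuits exist and equal $\kappa/4$, $3\kappa/8$ and $\kappa/2$ for a single constant $0.786<\kappa<1.024$, and that our construction approaches them.
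\end{abstract}

\section{Introduction}

A fault-tolerant quantum computer offers only a discrete set of gates, so the rotations in an algorithm must be replaced by approximations. The usual set consists of the Clifford gates and $T=\mathrm{diag}(1,e^{i\pi/4})$. Clifford gates and measurements are comparatively cheap, and an approximation is charged for its $T$ gates. The charge grows in proportion to $\log(1/\epsilon)$, and much effort has gone into reducing the coefficient. Throughout, logarithms are to base two.

Without ancillas the coefficient is $3$ for typical targets~\cite{RS,MSA}. Paetznick and Svore used Repeat-Until-Success (RUS) circuits to obtain fitted coefficients of $1.26$ for $Z$-axis rotations and $2.4$ for arbitrary unitaries~\cite{PS}. Number-theoretic synthesis, fallback circuits and random mixing have since brought these values to $0.5$~\cite{KLMPP} and $0.75$~\cite{FNL}. Both are heuristic estimates supported by numerical data.

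In this paper we prove that a uniformly random $Z$-axis rotation can be approximated with
\begin{equation}\label{eq:Z}
\mathrm{Exp}_Z[T]\le 0.256\log(1/\epsilon)+O\big(\sqrt{\log(1/\epsilon)}\big),
\end{equation}
and a Haar-random single-qubit unitary with
\begin{equation}\label{eq:U}
\mathrm{Exp}_U[T]\le 0.384\log(1/\epsilon)+O\big(\sqrt{\log(1/\epsilon)}\big).
\end{equation}
Every $T$ gate is counted, including those spent on ancilla preparation and on failures.

The model is as follows. An \emph{adaptive circuit} uses Clifford gates, $T$ gates, ancillas in $\ket0$, computational-basis measurements, classical randomness and classical feedback, and halts with probability one. Its \emph{cost} is its expected $T$ count, maximized over input states. We regard discarded qubits as measured, so each record of outcomes has one Kraus operator. The circuit is a \emph{mixed} $\epsilon$-approximation of $U$ if its overall channel is within diamond distance $\epsilon$ of $U$. It is a \emph{strict} $\epsilon$-approximation if every record applies a unitary within that distance, as in~\cite{PS}. Equations \eqref{eq:Z} and \eqref{eq:U} refer to mixed approximation.

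\begin{theorem}\label{thm:main}
There is a constant $0.786<\kappa<1.024$ such that, as $\epsilon\to0$, the least cost of an $\epsilon$-approximation is $(s\kappa+o(1))\log(1/\epsilon)$, where $s$ is given by
\begin{center}
\begin{tabular}{l|ccc}
 & mean over $Z$-axis rotations & mean over $SU(2)$ & worst case\\\hline
strict & $1/2$ & $3/4$ & $1$\\
mixed & $1/4$ & $3/8$ & $1/2$
\end{tabular}
\end{center}
For each fixed $r>\kappa$, and in particular for $r=1.024$, a cost of at most $sr\log(1/\epsilon)+O(\sqrt{\log(1/\epsilon)})$ is achieved with classical processing polynomial in $\log(1/\epsilon)$.
\end{theorem}

Our circuits spend nearly all of their $T$ gates on an ancilla state whose amplitudes form a geometric progression. We call this state a \emph{ruler}. The target is written in digits with respect to that progression, and the digits are supplied by a table lookup of much smaller cost. The improvement is asymptotic. We have not optimized the lower-order terms, and we claim no saving at accuracies such as $10^{-6}$.

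Section~\ref{sec:prev} reviews earlier methods. Section~\ref{sec:ruler} defines ruler circuits and shows which unitaries they implement exactly. Section~\ref{sec:prep} shows how to prepare the ruler and defines $\kappa$. The decomposition algorithm is in Section~\ref{sec:alg} and the matching lower bound is in Section~\ref{sec:opt}. We close with open problems in Section~\ref{sec:concl}.

\section{Existing methods for single-qubit unitary decomposition}\label{sec:prev}

The circuits of~\cite{PS} were found by exhaustive search. Bocharov, Roetteler and Svore gave an efficient synthesis method~\cite{BRSa}, and then replaced repetition by a \emph{fallback}, an expensive correction that is rarely needed~\cite{BRSb}. Campbell and Hastings observed that a random mixture of approximations can square the error~\cite{Cam,Has}. Kliuchnikov et al.\ combined mixing with fallback~\cite{KLMPP}. Non-axial targets were treated directly by Kliuchnikov, Brachter and da Silva~\cite{KBS} and by Fleckenstein, Naranjo-Bejarano and Lechner~\cite{FNL}. The latter search for a lattice point in a cone around the target, and use circuits in which every outcome applies a unitary. We use fallback, mixing and the cone formulation. Table~\ref{tab} compares the costs.

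\begin{table}[t]
\centering\small
\begin{tabular}{l|cc|cc|l}
\hline
 & \multicolumn{2}{c|}{\textbf{Axial}} & \multicolumn{2}{c|}{\textbf{Non-axial}} & \\
\textbf{Method} & strict & mixed & strict & mixed & \textbf{Comments}\\\hline
Ancilla-free \cite{RS,KLMPP,MSA} & 3 & 1.5 & 3 & 1.5 & Typical targets\\
RUS database \cite{PS} & 1.26 & & 2.4 & & Fits, limited accuracy\\
RUS synthesis \cite{BRSa} & 1.15 & & & & Fit\\
Fallback \cite{BRSb,KLMPP} & 1 & 0.5 & & & Heuristic; fits 1.03, 0.53\\
Non-axial RUS \cite{FNL} & & & 1.5 & 0.75 & Heuristic; fits 1.57, 0.77\\
\textbf{Ruler circuits} & \textbf{0.512} & \textbf{0.256} & \textbf{0.768} & \textbf{0.384} & Proved\\\hline
\end{tabular}
\caption{Coefficient of $\log(1/\epsilon)$ in the expected $T$ count for random targets, with no catalyst.}\label{tab}
\end{table}

The ruler is built from the ladder states of Duclos-Cianci and Svore~\cite{DS}. Wiebe and Kliuchnikov showed that a small angle $\theta$ can be produced with about $1.14\log(1/\theta)$ $T$ gates, although each significant digit costs much more~\cite{WK}. In effect, we make the significant digits as cheap as the exponent. The other components are standard: linear combinations of unitaries~\cite{CW}, table lookup~\cite{Bab}, amplitudes from comparisons~\cite{SLSB}, and a square-root balance between the length and width of a table, as in~\cite{LKS}.

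Beverland et al.\ proved a worst-case lower bound with coefficient $1/6$~\cite{BCHK}. Motlagh and Azad improved this by an argument based on Galois conjugation. They show that some $Z$-axis rotation has mixed cost at least
\begin{equation}\label{eq:MA}
\frac{\log(1/\epsilon)}{2\log(1+\sqrt2)}-O(\log\log(1/\epsilon)),
\end{equation}
and they obtain half this coefficient, about $0.197$, for the mean over angles~\cite[Theorem 1]{MA}.

A separate line of work shares resources among many gates~\cite{ZTKGG}, or supplies a reusable non-stabilizer catalyst in advance. Three catalyst qubits give a fitted coefficient of $0.29$~\cite{MA}, and a growing catalyst gives $O(\sqrt{\log(1/\epsilon)})$ $T$ gates per use~\cite{Theta}. A square-root \emph{online} cost, which our circuits also have, is therefore already known. Our concern, as in~\cite{PS}, is the total cost of one gate. If the preparation of its catalyst is charged, a catalytic method is an adaptive circuit and Theorem~\ref{thm:main} applies to it.

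\section{Ruler circuits}\label{sec:ruler}

A small example shows the mechanism. Take a ruler qubit proportional to $\ket0+\alpha\ket1$, with $\alpha$ real, and an index qubit in $\ket+$. Controlled on the index, apply $X$ to the ruler and $-iZ$ to the data. Measure the index in the $X$ basis and the ruler in the $Z$ basis. If both outcomes are zero, the data undergoes $I-i\alpha Z$, up to normalization. Thus Clifford operations turn an amplitude of the ruler into a coefficient of a gate. The general circuit forms an integer combination of many amplitudes and succeeds with probability close to one.

We need some notation. Let $\omega=e^{i\pi/4}$ and $\lambda=1+\sqrt2$. Let $x\mapsto x\bu$ be the automorphism of $\mathbb Q(\omega)$ with $\omega\bu=-\omega$, applied entrywise to vectors and matrices. It fixes $i$, commutes with complex conjugation, and sends $\lambda$ to $-1/\lambda$. We write $\cO$ for $\Z[\sqrt2]$ (the \emph{real case}) or $\Z[\omega]$ (the \emph{complex case}). The complex case is needed only in Section~\ref{sec:opt}. Both rings are Euclidean, and we use three elementary facts.
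\begin{enumerate}\itemsep1pt
\item[(F1)] Every nonzero $x\in\cO$ has $|xx\bu|\ge1$, with equality for units.
\item[(F2)] The integer coordinates of $x$, in the basis $1,\sqrt2$ or $1,\omega,\omega^2,\omega^3$, have modulus at most $\max(|x|,|x\bu|)$.
\item[(F3)] For any numbers $t,t'$, real in the real case, some $x\in\cO$ has $|x-t|\le2$ and $|x\bu-t'|\le2$.
\end{enumerate}
The first holds because $|xx\bu|^2$ is a positive integer. For the others, note that $x\mapsto(x,x\bu)$ takes the stated basis to an orthogonal real basis of $\mathbb R^2$ or $\mathbb C^2$, and round the coordinates.

A \emph{quaternion} is a real combination $q=\sum_\mu q_\mu e_\mu$ of $(e_0,e_1,e_2,e_3)=(I,-iX,-iY,-iZ)$. We write $|q|$ for the Euclidean norm of the coefficients. This norm is multiplicative, and $q/|q|\in SU(2)$ when $q\ne0$. We call $q$ \emph{integral} if each $q_\mu$ lies in $\Z[\sqrt2]$.

Put $\sigma=(e_0+e_3)/\sqrt2$ in the real case and $\sigma=\omega I$ in the complex case. Let $E_0,\dots,E_{15}$ list the Clifford matrices $e_\mu\sigma^\nu$ for $0\le\mu,\nu\le3$. Fix powers of two $M$ and $B$, and an integer $w\ge1$. A \emph{digit} is a matrix $\sum_\mu y_\mu e_\mu$ with $y_\mu\in\cO$ and $|y_\mu|,|y_\mu\bu|\le B$. By (F2) and the identity $\sigma-\sigma^3=\sqrt2 I$, any digits $Y_0,\dots,Y_{M-1}$ can be written as $Y_j=\sum_k n_{jk}E_k$ with integers $|n_{jk}|\le B$.

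Given a normalized ruler state $\sum_{j<M}g_j\ket j$, the \emph{ruler circuit} for these digits is as follows.
\begin{enumerate}\itemsep1pt
\item Prepare index registers in uniform superposition over $0\le f<2^w$, $0\le j<M$, $0\le k<16$ and $0\le x<2B$.
\item If $f=0$, add $j$ bitwise to the ruler and apply $\pm E_k$ to the data. The sign is positive exactly when $x<B+n_{jk}$.
\item Measure the index qubits in the $X$ basis and the ruler in the $Z$ basis. The all-zeros outcome is success.
\end{enumerate}

\begin{lemma}\label{lem:circuit}
The ruler circuit uses $O(M+\log B+w)$ $T$ gates and ancillas. Its Kraus operator on success is
\begin{equation}\label{eq:K}
\frac{1}{2^{w+4}MB}\Big(Ag_0I+\sum_{j<M}g_jY_j\Big),\qquad A=16(2^w-1)MB .
\end{equation}
In the real case, if the $g_j$ are real, every outcome applies a known unitary.
\end{lemma}

\begin{proof}
Testing $f=0$ takes $O(w)$ Toffoli gates. A one-hot encoding of $(j,k)$ takes $O(M)$, after which CNOT gates write out $B+n_{jk}$. The comparison takes $O(\log B)$ Toffoli gates~\cite{CDKM}, and the controlled bitwise addition takes $\log M$. Each of the sixteen controlled $E_k$ has an exact circuit of constant size, as does the Toffoli gate. All work bits are uncomputed.

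The success operator is the average of step 2 over the indices, with the ruler projected on $\ket0$. An index with $f\ne0$ contributes $g_0I$. An index with $f=0$ contributes $\pm g_jE_k$, and the sign averages over $x$ to $n_{jk}/B$. This gives \eqref{eq:K}. Any other outcome inserts signs in the average and permutes the $g_j$. In the real case the result is a quaternion, hence a multiple of a unitary.
\end{proof}

The operator for a given outcome takes $\mathrm{poly}(M,\log B,w)$ arithmetic operations to compute. The terms with $f\ne0$ factor over the registers, and each sum of signs over an interval of $x$ splits into $O(\log B)$ dyadic blocks.

\subsection{Characterization}

Scale a nonzero vector or matrix $z$ over $\mathbb Q(\omega)$ so that its entries lie in $\Z[\omega]$ and have no common factor. We then call it \emph{primitive}, and define its \emph{height} as
\[
\hgt(z)=\log\big(\|z\|_\infty\|z\bu\|_\infty\big),
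\]
where $\|\cdot\|_\infty$ is the largest modulus of an entry. This is the Weil height, up to normalization.

A \emph{seed} is a number $\alpha\in\mathbb Q(\omega)$ with $|\alpha|<1<|\alpha\bu|$. We use the real case when $\alpha$ is real. Write $\hgt(\alpha)$ for the height of $(1,\alpha)$, and $\phi(\alpha)$ for the normalized state proportional to $\ket0+\alpha\ket1$. Our rulers are the product states
\begin{equation}\label{eq:ruler}
\bigotimes_{0\le i<\log M}\phi\big(\alpha^{L2^i}\big)=g_0\sum_{j<M}\alpha^{Lj}\ket j ,
\end{equation}
where $L$ is a positive integer. The \emph{length} of this ruler is $L(M-1)$.

Fix coprime $a_0,b_0\in\cO$ with $\alpha=a_0/b_0$, and put $a=a_0^L$, $b=b_0^L$. Then $\log|ba\bu|=L\hgt(\alpha)$. The next lemma shows that bounded digits represent every element of $\cO$ in a large box.

\begin{lemma}\label{lem:digits}
Suppose that $|a|+|b|$ and $|a\bu|+|b\bu|$ are at most $B/4$. If $z\in\cO$ satisfies
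\[
|z|\le\tfrac B4|b|^{M-1},\qquad |z\bu|\le\tfrac B4|a\bu|^{M-1},
\]
then $z=\sum_{j<M}y_ja^jb^{M-1-j}$ for some $y_j\in\cO$ with $|y_j|,|y_j\bu|\le B$.
\end{lemma}

\begin{proof}
Since $a^{M-1}$ and $b^{M-1}$ are coprime, Euclid's algorithm gives a solution $u\in\cO^M$, possibly with large entries. Over $\mathbb C$, the equation has the small solution $s=(z/b^{M-1},0,\dots,0)$. The conjugate equation has the small solution $s'=(0,\dots,0,z\bu/(a\bu)^{M-1})$.

For $0\le j<M-1$, let $k_j$ be the vector with $a$ in position $j$, with $-b$ in position $j+1$, and with zeros elsewhere. These vectors span the solutions of the homogeneous equation. Hence $u-s=\sum_jt_jk_j$ and $u\bu-s'=\sum_jt_j'k_j\bu$, with real coefficients in the real case. Round each pair $(t_j,t_j')$ to $\xi_j\in\cO$ by (F3), and put $y=u-\sum_j\xi_jk_j$. This is a solution. Each entry of $y-s$ has modulus at most $2(|a|+|b|)\le B/2$, and likewise for $y\bu-s'$. The entries of $s$ and $s'$ are at most $B/4$.
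\end{proof}

\subsection{Success probability and cost}

We use the Solovay--Kitaev algorithm, which approximates any single-qubit unitary to within $\delta$, up to phase, by a word of length $O(\log^4(1/\delta))$ in $H,T,T^\dagger$, in time polynomial in $\log(1/\delta)$~\cite{DN}.

\begin{theorem}[Exact synthesis]\label{thm:exact}
Fix a seed $\alpha$ and let $h$ be sufficiently large. Let $q\ne0$ be an integral quaternion with $|q||q\bu|\le2^h$. Then $q/|q|$ can be applied exactly, with probability at least $1-h^{-5}$, using $O(\sqrt h)$ $T$ gates, $O(\sqrt h)$ ancillas and one ruler of length $h/\hgt(\alpha)+O(\sqrt h)$. If $\alpha$ is real, every failure applies a known unitary. The circuit is found in polynomial time.
\end{theorem}

\begin{proof}
Let $M$ be the power of two in $[\sqrt h,2\sqrt h)$. Put $w=\lceil5\log h\rceil+3$ and $\delta_0=2^{-w-7}/M$.

We first move the target close to the identity. Up to scalars, $H$, $T$ and $T^\dagger$ are the integral quaternions $e_1+e_3$ and $\lambda e_0\pm e_3$. Solovay--Kitaev therefore gives a word of length $O(\log^4h)$, proportional to an integral quaternion $u$, such that $p=qu^\dagger$ satisfies
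\[
\big|\,p/|p|-I\,\big|\le\delta_0,\qquad |p||p\bu|\le2^{h'},\qquad h'=h+O(\log^4h).
\]
We apply this word to the data. It remains to apply $p$.

Take $L=\lceil(h'+2)/((M-1)\hgt(\alpha))\rceil$. Then $L=\Theta(\sqrt h)$ and the ruler has the stated length. Let $B\ge16$ be the least power of two that meets the first hypothesis of Lemma~\ref{lem:digits}, so that $\log B=O(\sqrt h)$. Multiply $p$ by a power of $\lambda$ to arrange that $|b|^{M-1}/\lambda<|p|\le|b|^{M-1}$. This preserves $|p||p\bu|$, so
\[
|p\bu|\le\lambda2^{h'}/|b|^{M-1}\le|a\bu|^{M-1}.
\]
By (F3), choose $\xi\in\cO$ within $2$ of $Ab^{M-1}/|p|$ and with $|\xi\bu|\le2$. The four coefficients of $z=\xi p-Ab^{M-1}I$ lie in $\cO$, and
\[
|z|\le(2+A\delta_0)|b|^{M-1},\qquad
|z\bu|\le\big(2+A|\alpha\bu|^{-L(M-1)}\big)|a\bu|^{M-1}.
\]
The first prefactor is at most $B/4$ because $A\delta_0\le B/8$. The second is at most $3$ for large $h$, because $A=2^{O(\sqrt h)}$ while $|\alpha\bu|^{L(M-1)}=2^{\Omega(h)}$.

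Lemma~\ref{lem:digits}, applied to each coefficient, now gives digits with $\sum_j\alpha^{Lj}Y_j=z/b^{M-1}$. By \eqref{eq:K}, the success operator is
\[
\frac{g_0\,\xi\,p}{2^{w+4}MB\,b^{M-1}} .
\]
This is $p/|p|$ times a scalar of modulus at least $g_0(A-2)/(2^{w+4}MB)\ge g_0(1-2^{1-w})$. Since $g_0^2\ge1-|\alpha|^{2L}$, the failure probability is at most $|\alpha|^{2L}+2^{2-w}\le h^{-5}$. Lemma~\ref{lem:circuit} gives the gate count and the claim about failures. Each classical step is rounding, linear algebra or Euclid's algorithm on numbers of polynomial size.
\end{proof}

\section{Preparing the ruler}\label{sec:prep}

\subsection{Ladders}

To \emph{fuse} $\phi(x)$ with $\phi(y)$, apply a CNOT from the first qubit to the second and measure the second. Outcome zero leaves $\phi(xy)$, and outcome one leaves $\phi(x/y)$. The probability of outcome one is at most $|x|^2+|y|^2$. This is the ladder step of~\cite{DS}. Define the \emph{drift} of a seed as $D(\alpha)=(1-|\alpha|^2)/(1+|\alpha|^2)$.

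\begin{lemma}\label{lem:ladder}
The state $\phi(\alpha^m)$, or a ruler of length $m$, can be prepared from copies of $\phi(\alpha)$ with no further $T$ gates. The number of copies is stochastically dominated by a sum of $m$ independent, identically distributed variables of mean $1/D(\alpha)$.
\end{lemma}

\begin{proof}
Start from $\ket+=\phi(\alpha^0)$ and fuse with copies of $\phi(\alpha)$ until the exponent is $\pm m$. If it is $-m$, apply $X$. The retained qubit acts only as a control during the walk, so the outcomes are distributed as if it had been measured at the start. Given control value $0$, the exponent performs a walk with independent $\pm1$ steps of mean $D(\alpha)$. Given control value $1$, it performs the mirror image of that walk. The time to advance $m$ places in the direction of the drift is a sum of $m$ independent first-passage times, each of mean $1/D(\alpha)$. For a ruler, prepare each factor of \eqref{eq:ruler} in this way.
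\end{proof}

Suppose that an adaptive circuit prepares $\phi(\alpha)$ exactly, with expected $T$ count $t$. We define the \emph{rate} of this preparation, and the constant of Theorem~\ref{thm:main}, by
\begin{equation}\label{eq:kappa}
\text{rate}=\frac{t}{D(\alpha)\hgt(\alpha)},\qquad
\kappa=\inf\{\text{rates of preparations of real seeds}\}.
\end{equation}
Theorem~\ref{thm:exact} and Lemma~\ref{lem:ladder} give the following.

\begin{corollary}\label{cor:exact}
For fixed $r>\kappa$, the circuit of Theorem~\ref{thm:exact} can be run with a real seed at a total expected $T$ count of at most $rh+O(\sqrt h)$.
\end{corollary}

For example, $\phi(1/\lambda)=\cos\frac\pi8\ket0+\sin\frac\pi8\ket1$ costs one $T$ gate. It has drift $1/\sqrt2$ and height $\log\lambda$, so its rate is $\sqrt2/\log\lambda<1.113$. This seed alone gives a coefficient below $0.279$ in \eqref{eq:Z}.

\subsection{Improving the rate}

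Measuring three magic states jointly produces height faster than fusing them one at a time.

\begin{lemma}\label{lem:triple}
\[
\kappa\le\frac{96}{(18+27\sqrt2)\log(1+\sqrt2)+(10-\sqrt2)\log(5\sqrt2-1)}<1.024 .
\]
\end{lemma}

\begin{proof}
A \emph{triple step} acts on a control qubit $\phi(x)$ and three copies of $\phi(1/\lambda)$. Apply a controlled $ZX$ to each copy. Up to the common factor $(\lambda^2+1)^{-3/2}$, the copies are then in the state $(\lambda\ket0+\ket1)^{\otimes3}$ for control value $0$, and $(\ket0-\lambda\ket1)^{\otimes3}$ for control value $1$. Measure $Z_1Z_2Z_3$. If the parity is even, measure each copy in the $Z$ basis. If it is odd, measure $X_1X_2$ and $X_2X_3$. This projects on one of the states
\[
\tfrac12\sum_{z\in\{100,010,001,111\}}(-1)^{y\cdot z}\ket z,\qquad y\in\{000,011,101,110\}.
\]
Each outcome multiplies $x$ by the ratio of its two amplitudes. Using $\lambda^2-1=2\lambda$, these are as follows.
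\begin{center}
\begin{tabular}{l|c|c|c|c}
Outcome & Number & Control $0$ & Control $1$ & Factor\\\hline
even, $000$ & 1 & $\lambda^3$ & $1$ & $\lambda^{-3}$\\
even, other & 3 & $\lambda$ & $\lambda^2$ & $\lambda$\\
odd, $y\ne000$ & 3 & $-\lambda$ & $-\lambda^2$ & $\lambda$\\
odd, $y=000$ & 1 & $(3\lambda^2+1)/2$ & $-(3\lambda+\lambda^3)/2$ & $-\beta$
\end{tabular}
\end{center}
Here $\beta=(3+\sqrt2)/(1+2\sqrt2)$, and the minus sign is removed by a $Z$ gate. Given control value $0$, the factors $\lambda^{-3}$, $\lambda$ and $\beta$ have probabilities
\[
p_1=\frac{10+7\sqrt2}{32},\qquad p_2=\frac{12-6\sqrt2}{32},\qquad p_3=\frac{10-\sqrt2}{32}.
\]

Let $\gamma=(3p_1-p_2)/p_3>6$. For large $N$, put $m=\lceil\gamma N+N^{2/3}\rceil$ and $\alpha=\beta^N\lambda^{-m}$. Since $\beta<\lambda$ and $|\beta\bu|>1/\lambda$, this is a real seed, and its drift is $1-o(1)$. We have $1+2\sqrt2=\lambda(3-\sqrt2)$. The numbers $3\pm\sqrt2$ are coprime, because their sum is $6$ and their product is $7$. The numerator and denominator of $\beta$ are therefore coprime, and
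\[
\hgt(\alpha)=\log\big(\lambda^m(1+2\sqrt2)^N(3-\sqrt2)^N\big)=m\log\lambda+N\log(5\sqrt2-1).
\]

To prepare $\phi(\alpha)$, first make $\phi(\lambda^{-\lceil\sqrt N\rceil})$ by Lemma~\ref{lem:ladder}. Apply triple steps until the factor $\beta$ has occurred $N$ times. Then fuse with copies of $\phi(1/\lambda)$ until the exponent of $1/\lambda$ equals $m$. Start again whenever an attempt has used more than $3N/p_3+N^{3/4}$ $T$ gates.

After the first stage we may again condition on the control value, which is $0$ with probability $1-o(1)$. The steps are then independent. By Chebyshev's inequality, with probability $1-o(1)$ there are $N/p_3+O(N^{3/5})$ triple steps, and they leave the exponent at $\gamma N+O(N^{3/5})$. The remaining gap is positive and $O(N^{2/3})$, so $O(N^{2/3})$ fusions close it with probability $1-o(1)$. An attempt thus succeeds with probability $1-o(1)$, and the expected $T$ count is at most $(3/p_3+o(1))N$. Letting $N\to\infty$ gives
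\[
\kappa\le\frac{3}{(3p_1-p_2)\log\lambda+p_3\log(5\sqrt2-1)},
\]
which is the stated fraction. Finally, $\log\lambda>1.2715$ and $\log(5\sqrt2-1)>2.6019$, so the denominator in the statement exceeds $93.75=96/1.024$.
\end{proof}

\section{Decomposition algorithm}\label{sec:alg}

It remains to find integral quaternions of small height near the target. Represent the target, up to phase, by a unit quaternion $v$. For axial rotations let $V$ be the span of $e_0$ and $e_3$, and put $d=1$. For arbitrary unitaries let $V$ be the space of all quaternions, and put $d=3$. In both cases a random target corresponds to a uniform point on the unit sphere of $V$.

Let $\Gamma$ be the set of integral quaternions in $V$. Write $q=q_\parallel v+q_\perp$ with $q_\perp$ orthogonal to $v$. For $0<\delta\le1$ and $Q>0$, define
\[
\Phi(q)=\big(q_\parallel,\ q_\perp/\delta,\ q\bu/Q\big)\in\mathbb R^{2d+2}.
\]
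Then $\Phi(\Gamma)$ is a lattice of covolume $(2\sqrt2)^{d+1}\delta^{-d}Q^{-d-1}$. For a basis of this lattice, let $\ell$ be the larger of $1$ and the length of its longest vector. The algorithm is as follows.
\begin{enumerate}\itemsep1pt
\item Set $\delta=\epsilon/4$ for strict approximation, or $\delta=\sqrt{\epsilon/8}$ for mixed approximation.
\item For $Q=\delta^{-d/(d+1)}$, compute an LLL-reduced basis~\cite{LLL}. For $Q=1/\delta$, take the basis $\Phi(\lambda^{-m}e_\mu),\Phi(\lambda^{-m-1}e_\mu)$ for $e_\mu\in V$, where $\lambda^{-m}\le\delta<\lambda^{1-m}$. Keep the choice with the smaller value of $\ell^2Q$.
\item Expand $(16\ell,0,0)$ in this basis. Let $\pi$ be the distribution on $\Gamma$ obtained by rounding each coordinate up or down, independently and without bias. It has at most $256$ points. Select $q$ with probability $\pi(q)\,q_\parallel/(16\ell)$.
\item Apply $q/|q|$ by Corollary~\ref{cor:exact}, with $h=\log(192\,\ell^2Q)$.
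\item If the circuit fails, having applied a unitary $F$, apply a Solovay--Kitaev approximation of $(q/|q|)F^\dagger$ with diamond error at most $\epsilon/2$.
\end{enumerate}

\subsection{Accuracy}

Rounding moves the point by at most $8\ell$. Every $q$ in the support of $\pi$ therefore satisfies
\[
q_\parallel\ge8\ell,\qquad |q_\perp|\le8\ell\delta,\qquad |q|\le24\ell,\qquad |q\bu|\le8\ell Q .
\]
In particular $|q||q\bu|\le2^h$. Under $\pi$, the means of $q_\parallel$ and $q_\perp$ are $16\ell$ and $0$. Hence step 3 defines a probability distribution, and under it $x=v^\dagger q_\perp/q_\parallel$ has mean zero.

The matrix $x$ is anti-Hermitian, $|x|\le\delta$, and $v^\dagger q/|q|=(I+x)/\sqrt{1+|x|^2}$. This unitary is within diamond distance $2\delta$ of the identity. Its channel is
\[
\rho\mapsto\rho+[x,\rho]+\frac{x\rho x^\dagger-|x|^2\rho-|x|^2[x,\rho]}{1+|x|^2}.
\]
The term $[x,\rho]$ averages to zero, and the last term has diamond norm at most $4\delta^2$. Step 5 adds at most $\epsilon/2$. The total error is thus at most $\epsilon$ in both the strict and the mixed setting.

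\subsection{Results: axial and non-axial rotations}

\begin{lemma}\label{lem:short}
For uniformly random $v$ and any $\tau>0$, the probability that $\Phi(\Gamma)$ has a nonzero vector of length at most $\tau$ is $O(\tau^{2d+2}\delta^dQ^{d+1})$.
\end{lemma}

\begin{proof}
The number of nonzero $q\in\Gamma$ with $|q|\le R$ and $|q\bu|\le R'$ is $O((RR')^{d+1})$. Indeed, by (F1) there are none unless $RR'\ge1$. In that case, multiply by a power of $\lambda$ to make $R$ and $R'$ comparable, and count the points of the fixed lattice $\{(q,q\bu)\}$ in a ball.

If $|\Phi(q)|\le\tau$, then $|q|\le\tau$, $|q\bu|\le\tau Q$ and $|q_\perp|\le\tau\delta$. For fixed $q$, the last event has probability $O((\tau\delta/|q|)^d)$. The shell $2^{-k-1}\tau<|q|\le2^{-k}\tau$ therefore contributes $O\big((2^{-k}\tau^2Q)^{d+1}(2^k\delta)^d\big)$. Summing over $k\ge0$ gives the bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
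The explicit basis in step 2 has $\ell=O(1)$. Hence, for every target,
\[
\tfrac12\log(1/\delta)\le h\le\log(1/\delta)+O(1).
\]
For the other choice in step 2 the covolume is constant, so the lengths in an LLL-reduced basis have product $O(1)$. If $\tau$ is the length of a shortest nonzero lattice vector, it follows that $\ell=O(1+\tau^{-2d-1})$. Lemma~\ref{lem:short} then shows that $\log\ell$ has an exponential tail, uniformly in $\delta$. Thus the mean of $h$ over targets is at most
\[
\frac d{d+1}\log(1/\delta)+O(1).
\]
Step 4 costs at most $rh+O(\sqrt h)$, and step 5 costs $h^{-5}\,O(\log^4(1/\epsilon))=o(1)$ in expectation. Substituting the two values of $\delta$ gives all six bounds.

Finite precision suffices for the classical steps. Replace $v$ by a rational unit vector at diamond distance at most $\epsilon/2$, halve $\epsilon$, and round $\delta$ and $Q$ down to powers of two. These changes alter each $|\Phi(q)|$ by a bounded factor, and so affect the bounds on $h$ only by $O(1)$.
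\end{proof}

Lemma~\ref{lem:triple} permits $r=1.024$, which gives \eqref{eq:Z}, \eqref{eq:U} and the last row of Table~\ref{tab}. Comparing the worst-case mixed bound with \eqref{eq:MA} gives $\kappa\ge1/\log\lambda>0.786$.

\section{Optimality}\label{sec:opt}

We now show that no adaptive circuit has a smaller leading coefficient. An accurate circuit must produce Kraus operators of large height, and a circuit that produces height cheaply can be turned into a seed preparation of low rate. We prove the second statement first. A two-qubit state $\sum K_{xy}\ket{xy}$ is identified with the matrix $K$.

\begin{lemma}\label{lem:convert}
For each $0<\eta<1/10$ there is a constant $C$ with the following property. Suppose that an adaptive circuit with no input has expected $T$ count $t$, and with probability at least $1-\eta$ outputs an invertible $K$ of height at least $h$. Then $t\ge(1-7\eta)\kappa h-C$.
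\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on $\eta$. The output $K$ is known from the record of outcomes, and we scale it to be primitive.

\emph{Reduction to one qubit.} Fix $\lceil2/\eta\rceil+2$ single-qubit Clifford$+T$ unitaries whose rows are pairwise non-proportional, and scale the rows to primitive vectors $v_i$. Applying one of these unitaries to the second qubit and measuring it leaves the first qubit in the state $Kv_i$, where $v_i$ is one of its two rows. If $c_i$ is the greatest common divisor of the entries of $Kv_i$, then
\[
\hgt(Kv_i)=\log\big(\|Kv_i\|_\infty\|K\bu v_i\bu\|_\infty\big)-\log|c_ic_i\bu| .
\]
Multiplication by the adjugate of $K$ shows that $c_i$ divides $\det K$. Multiplication by the adjugate of $(v_i\ v_j)$ shows that any common divisor of $c_i$ and $c_j$ divides $\det(v_i\ v_j)$. For each prime, apply the first fact to the $c_i$ that it divides most often, and the second fact to the others. It follows that $\prod_ic_i$ divides $\det K\prod_{i<j}\det(v_i\ v_j)$. By (F1),
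\[
\sum_i\log|c_ic_i\bu|\le2\hgt(K)+C,
\]
and every term of the sum is nonnegative.

Any two of the $v_i$ form a basis, so $\|Kv_i\|_\infty\ge\|K\|_\infty/C$ for all but at most one $i$. The same holds for the conjugates. At least $2/\eta$ of the unitaries contain no exceptional row. For one of these, the two rows contribute at most $\eta\hgt(K)+C$ to the sum. With that choice, either outcome leaves a state $\psi$ of height at least $(1-\eta)h-C$.

\emph{Reduction to a seed.} Choose unit quaternions $u,u'$ with $u\psi\propto\ket0$ and $u'\psi\bu\propto\ket1$. By (F3), some integral $q$ has $|q-10u/\eta|\le4$ and $|q\bu-10u'/\eta|\le4$. Then $q\psi\propto\phi(\alpha)$ for a seed $\alpha$ with $|\alpha|\le\eta$. Since $\psi\propto q^\dagger(q\psi)$ and both $|q|$ and $|q\bu|$ are bounded, the height falls by at most $C$. Theorem~\ref{thm:exact}, with the seed $1/\lambda$, applies $q$ with probability at least $1-\eta$ at expected cost at most $C$.

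We now have a source of random seeds, of expected cost at most $t+C$. There are only countably many seeds, so finitely many of them, $\alpha_1,\dots,\alpha_k$, occur with positive probabilities $p_i$ that sum to at least $1-3\eta$. Each has drift at least $1-\eta$ and height at least $h_1=(1-\eta)h-C$. We may assume that $h_1>0$, since otherwise the lemma is trivial.

\emph{Reduction to a fixed real seed.} Run the source $N$ times, and let $N\to\infty$ with the source fixed. With probability $1-o(1)$ we obtain at least $(1-\eta)p_iN$ copies of $\phi(\alpha_i)$ for every $i$. Put
\[
m_i=\big\lfloor(1-3\eta)p_iNh_1/\log\lambda\big\rfloor .
\]
The quaternion $q_i=\lambda^{m_i}e_0+e_2$ sends $\ket0$ to a multiple of $\phi(\lambda^{-m_i})$, and $|q_i||q_i\bu|\le2\lambda^{m_i}$. Apply it by Theorem~\ref{thm:exact} with the seed $\alpha_i$. This takes $O(\sqrt N)$ $T$ gates and a ruler of length at most $(1-3\eta)p_iN+O(\sqrt N)$. Since $1-3\eta<(1-\eta)^2$, Lemma~\ref{lem:ladder} and the law of large numbers show that the available copies suffice with probability $1-o(1)$.

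Fuse the $k$ resulting states. With probability $1-o(1)$ this yields $\phi(\lambda^{-m})$, where $m=\sum_im_i$. If any stage fails, start again. We obtain an exact preparation of the real seed $\lambda^{-m}$ with expected $T$ count at most $(t+C+o(1))N$. Its drift is $1-o(1)$, and its height is $m\log\lambda\ge(1-3\eta)^2Nh_1-O(1)$. Definition \eqref{eq:kappa} now gives $t+C\ge(1-3\eta)^2\kappa h_1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Fix $\eta$, and let $\epsilon$ be small. Apply an $\epsilon$-approximation of $v$ to half of a Bell pair. Each record leaves its Kraus operator $K$, which is proportional to a matrix over $\mathbb Q(\omega)$. Let $\theta$ be the Hilbert--Schmidt angle between $K$ and the complex line through $v$. The error bound implies that $\sin^2\theta$ has mean at most $\epsilon$. Put $\delta=\sqrt{\epsilon/\eta}$ in the mixed setting and $\delta=\epsilon$ in the strict setting, and call $K$ \emph{good} if $\sin\theta\le\delta$. By Markov's inequality in the first setting, and by definition in the second, $K$ is good with probability at least $1-\eta$. A good $K$ is invertible.

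Scale a good $K$ to be primitive, and write $K=\sum_\mu z_\mu e_\mu$. Then $2z_\mu\in\Z[\omega]$, so $4\,\mathrm{Re}\,z$ and $4\,\mathrm{Im}\,z$ are integral quaternions. Let $q$ be the longer of the two. The coefficient vector $z$ is within $\delta|z|$ of a complex multiple of the real vector $v$, so
\begin{equation}\label{eq:good}
|q_\perp|\le\sqrt2\,\delta|q|,\qquad |q||q\bu|\le32\cdot2^{\hgt(K)} .
\end{equation}
Projecting $q$ on $V$ keeps it nonzero and preserves both bounds. We may also multiply it by a power of $\lambda$ so that $1/\lambda<|q|\le1$.

Take $Q=(\eta/\delta)^{d/(d+1)}$. If some good $K$ has height at most $\log Q$, then \eqref{eq:good} bounds $|\Phi(q)|$ by an absolute constant. By Lemma~\ref{lem:short}, this is possible only for a fraction $O(\eta)$ of the targets. For every other target, Lemma~\ref{lem:convert} shows that the cost is at least
\[
(1-7\eta)\,\kappa\,\frac d{d+1}\log(1/\delta)-O_\eta(1).
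\]

For the worst case, take $v=e_0\cos4\delta+e_3\sin4\delta$ and $d=1$. By \eqref{eq:good}, the line through $q$ makes an angle between $2\delta$ and $6\delta$ with $e_0$. Hence $0<|q_3|\le6\delta|q|$, and (F1) gives $|q||q\bu|\ge1/(6\delta)$. Every good $K$ thus has height at least $\log(1/\delta)-O(1)$, and the cost is at least $(1-7\eta)\kappa\log(1/\delta)-O_\eta(1)$.

Letting $\epsilon\to0$ and then $\eta\to0$ gives all six lower bounds.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

Ruler circuits nearly halve the best known leading coefficients for single-qubit decomposition without a catalyst, and they do so with a proof. They also show that axial and non-axial decomposition, strict or mixed, on average or in the worst case, are governed by one number $\kappa$, the $T$ cost of a bit of height. Any improvement in the coefficient for one of these problems carries over to all of them.

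Several questions remain. First, we have not determined $\kappa$. The explicit rate of Lemma~\ref{lem:triple} is within a factor of $1.31$ of it, and a search over joint measurements of more than three magic states may narrow the gap.

Second, our circuits use $O(\sqrt{\log(1/\epsilon)})$ ancillas, whereas those of~\cite{PS,KLMPP,FNL} use one or two. We do not know whether a fixed number suffices to approach $\kappa$. Our fallback is also computed at run time, and a version with Clifford recovery operations would simplify the classical control.

Finally, the table lookup is expensive at modest accuracy, and the seed of Lemma~\ref{lem:triple} is large. The seed $1/\lambda$ is the natural starting point for finding the accuracy at which ruler circuits overtake existing methods.

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{PS} A. Paetznick and K. M. Svore. Repeat-Until-Success: Non-deterministic decomposition of single-qubit unitaries. \emph{Quantum Inf. Comput.} 14, 1277 (2014). arXiv:1311.1074.
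\bibitem{RS} N. J. Ross and P. Selinger. Optimal ancilla-free Clifford+$T$ approximation of $z$-rotations. \emph{Quantum Inf. Comput.} 16, 901 (2016).
\bibitem{MSA} H. Morisaki, K. Sano and S. Akibue. Optimal ancilla-free Clifford+$T$ synthesis for general single-qubit unitaries. arXiv:2510.05816.
\bibitem{KLMPP} V. Kliuchnikov, K. Lauter, R. Minko, A. Paetznick and C. Petit. Shorter quantum circuits via single-qubit gate approximation. \emph{Quantum} 7, 1208 (2023).
\bibitem{FNL} C. Fleckenstein, E. Naranjo-Bejarano and W. Lechner. Repeat-until-success for arbitrary single-qubit unitary synthesis with Clifford+$T$. arXiv:2612.42357.
\bibitem{BRSa} A. Bocharov, M. Roetteler and K. M. Svore. Efficient synthesis of universal Repeat-Until-Success quantum circuits. \emph{Phys. Rev. Lett.} 114, 080502 (2015).
\bibitem{BRSb} A. Bocharov, M. Roetteler and K. M. Svore. Efficient synthesis of probabilistic quantum circuits with fallback. \emph{Phys. Rev. A} 91, 052317 (2015).
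\bibitem{Cam} E. Campbell. Shorter gate sequences for quantum computing by mixing unitaries. \emph{Phys. Rev. A} 95, 042306 (2017).
\bibitem{Has} M. B. Hastings. Turning gate synthesis errors into incoherent errors. \emph{Quantum Inf. Comput.} 17, 488 (2017).
\bibitem{KBS} V. Kliuchnikov, J. Brachter and M. P. da Silva. Direct U(2) approximation via repeat-until-success circuits. arXiv:2604.20033.
\bibitem{DS} G. Duclos-Cianci and K. M. Svore. Distillation of nonstabilizer states for universal quantum computation. \emph{Phys. Rev. A} 88, 042325 (2013).
\bibitem{WK} N. Wiebe and V. Kliuchnikov. Floating point representations in quantum circuit synthesis. arXiv:1305.5528.
\bibitem{CW} A. M. Childs and N. Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Inf. Comput.} 12, 901 (2012).
\bibitem{Bab} R. Babbush et al. Encoding electronic spectra in quantum circuits with linear $T$ complexity. \emph{Phys. Rev. X} 8, 041015 (2018).
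\bibitem{SLSB} Y. R. Sanders, G. H. Low, A. Scherer and D. W. Berry. Black-box quantum state preparation without arithmetic. \emph{Phys. Rev. Lett.} 122, 020502 (2019).
\bibitem{LKS} G. H. Low, V. Kliuchnikov and L. Schaeffer. Trading $T$-gates for dirty qubits in state preparation and unitary synthesis. arXiv:1812.00954.
\bibitem{BCHK} M. Beverland, E. Campbell, M. Howard and V. Kliuchnikov. Lower bounds on the non-Clifford resources for quantum computations. \emph{Quantum Sci. Technol.} 5, 035009 (2020).
\bibitem{MA} D. Motlagh and U. Azad. Cheaper Clifford+$T$ rotation synthesis with improved catalysts. arXiv:2612.13839.
\bibitem{ZTKGG} C. Zhang, X. Tan, R. Kothari, D. Gosset and C. Gidney. Quantum circuit compilation with constant overhead. arXiv:2609.39092.
\bibitem{Theta} Theta-cache: Breaking the logarithmic $T$-count barrier with reusable catalysts. arXiv:2612.48434.
\bibitem{CDKM} S. A. Cuccaro, T. G. Draper, S. A. Kutin and D. P. Moulton. A new quantum ripple-carry addition circuit. arXiv:quant-ph/0410184.
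\bibitem{DN} C. M. Dawson and M. A. Nielsen. The Solovay--Kitaev algorithm. \emph{Quantum Inf. Comput.} 6, 81 (2006).
\bibitem{LLL} A. K. Lenstra, H. W. Lenstra and L. Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.} 261, 515 (1982).
\end{thebibliography}
\end{document}
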